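\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eqd}{\stackrel{\mathcal D}{=}}
\newcommand{\tail}{\overline\Pi}

\begin{document}
\sloppy
\title[Converse limit theorems for coupled CTRWs]{Converse limit theorems for coupled continuous time random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous time random walk (CTRW) performs i.i.d.\ jumps at the epochs of a renewal process. It is coupled if a jump may depend on its waiting time. Scaling limits of coupled CTRWs are usually derived from a joint limit theorem for waiting times and jumps. We determine to what extent this hypothesis is necessary. For arbitrary triangular arrays, convergence of the one-dimensional distributions, with a limit continuous at time zero, already yields ${\rm J}_1$-convergence and, apart from explicit exceptions, joint convergence of the array. Under regularly varying operator norming a single marginal suffices. Under an arbitrary scalar norming, convergence of a single marginal still forces the jumps into a stable domain of attraction. An example shows that it does not do so for the waiting times.
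\end{abstract}

\maketitle

\section{Introduction}

Let $(J_j,X_j)_{j\in\mathbb N}$ be independent copies of a random vector $(J,X)$ in $(0,\infty)\times\R^d$, with partial sums $(T_j,S_j)$, and put $N(t)=\max\{j\ge0:T_j\le t\}$. The processes
\[
Y(t)=S_{N(t)},\qquad Z(t)=S_{N(t)+1}
\]
are the backward-coupled and the forward-coupled CTRW. The model goes back to Montroll and Weiss \cite{MW}. Limit theorems allowing dependence between $J$ and $X$ were developed in \cite{BMS,ST,MS,SH,JKMS}; see \cite{BT} for a recent survey.

Barczyk and Kern \cite[Theorem 5, Corollary 6]{BK} assume that $(J,X)$ is attracted to a pair $(D,A)$, where $D$ is stable of index less than one and $A$ is full operator stable without Gaussian part. They obtain the ${\rm J}_1$-limits $A(E(t)-)^+$ and $A(E(t))$, where $E$ is the inverse of $D$, together with series representations. Straka and Henry \cite[Theorem 3.6]{SH} obtain these limits for every triangular array which converges jointly to a L\'evy process $(D,A)$ with strictly increasing $D$. For i.i.d.\ rows this is the most general result known to us. These theorems give sufficient conditions. They leave open whether a coupled CTRW can converge for other reasons, or to other limits.

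Converse results are classical for two particular couplings. For $X=1$ the Darling--Kac theorem \cite{DK}, and for $X=J$ the Dynkin--Lamperti theorem \cite[Section 8.6]{BGT}, deduce regular variation of the waiting time tail from the existence of a nondegenerate limit law. Kesten \cite{Ke} studied the possible limit laws of more general additive functionals of Markov and semi-Markov chains. His paper is the closest classical work to our results on a single marginal, and we claim no priority for special cases which it may contain. Necessary conditions for the central limit theorem and the weak law for cumulative processes are given in \cite{GW}.

We prove converses without any assumption on the coupling. Theorems \ref{forward} and \ref{backward} characterize the triangular arrays whose CTRWs converge to a process starting at the origin, and they identify all such limits. In particular, the condition of Straka and Henry is necessary for a nontrivial limit of the forward-coupled walk, once infinite waiting times are admitted in the limit. As in Skorokhod's theorem for random walks \cite{Sk}, one-dimensional distributions suffice for ${\rm J}_1$-convergence. Theorem \ref{operator} shows that under regularly varying operator norming, as used in \cite{BK}, convergence at a single time is equivalent to joint attraction.

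The strongest converse one could hope for would require nothing of the norming. We settle this question for scalar normings. By Theorem \ref{scalar}, if $Y(t)/a(t)$ or $Z(t)/a(t)$ has a full limit for some function $a$, then $X$ lies in a stable domain of attraction. If $J$ does too, then the functional limit theorem follows. By Theorem \ref{example}, however, $J$ need not lie in any domain of attraction, so the two classical converses do not extend to general couplings. We do not treat operator normings which are not regularly varying, nor deterministic centerings of the walk itself.

As in \cite{DK}, we observe the walk at an exponential time. This reveals only a quotient of two values of the joint exponent of $(D,A)$. The point is that numerator and denominator can be separated by sending the Fourier or the Laplace variable to infinity. The sufficiency part rests on the continuity theorem of \cite{SH}.

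\section{Preliminaries}

Path spaces $D([0,\infty),\R^d)$ carry the ${\rm J}_1$-topology, and $\Rightarrow$ denotes convergence in distribution. We write $\e$ for a standard exponential variable independent of everything else, and $\widehat W$ for the characteristic function of $W$.

We consider L\'evy processes $(D,A)$ in which $A$ is $\R^d$-valued and $D$ is a subordinator that may jump to $\infty$. For $s\ge0$ and $k\in\R^d$ we have $\E e^{-sD(1)+i\langle k,A(1)\rangle}=e^{-\psi(s,k)}$, where
\begin{align*}
\psi(s,k)={}&\gamma s-i\langle b,k\rangle+\tfrac12\langle k,\Sigma k\rangle\\
&+\int\big(1-e^{-su+i\langle k,x\rangle}+i\langle k,x\rangle\one_{\{u+\|x\|\le1\}}\big)\,\Pi(du,dx).
\end{align*}
Here $\Pi$ is a measure on $([0,\infty]\times\R^d)\setminus\{0\}$ which integrates $1\wedge(u+\|x\|^2)$, and $0\cdot\infty=0$. Put $\phi(s)=\psi(s,0)$ and $\tail(t)=\Pi((t,\infty]\times\R^d)$. We call $\psi$ an \emph{exponent} if $\phi(1)=1$. This normalization only fixes the speed of $(D,A)$. Clearly
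\begin{equation}\label{basic}
|\psi(s,k)-\psi(s',k)|\le|\phi(s)-\phi(s')|,\qquad \operatorname{Re}\psi(s,k)\ge\phi(s).
\end{equation}
If $\phi$ is unbounded, then $D$ is strictly increasing as long as it is finite. Otherwise $D$ is compound Poisson. Likewise, $\psi(0,\cdot)$ is bounded if and only if $A$ is compound Poisson, the zero process included \cite[Chapter I]{Be}. With $E(t)=\inf\{r:D(r)>t\}$ we define the c\`adl\`ag processes
\[
Y_\psi(t)=A(E(t)-)^+:=\lim_{t'\downarrow t}A(E(t')-),\qquad Z_\psi(t)=A(E(t)).
\]

A \emph{triangular array} is any sequence of laws of vectors $(J^{(n)},X^{(n)})$ in $(0,\infty)\times\R^d$. Let $Y_n,Z_n$ be the CTRWs of the $n$-th law and set
\[
m_n=\frac1{\E(1-e^{-J^{(n)}})},\qquad \psi_n(s,k)=m_n\,\E\big(1-e^{-sJ^{(n)}+i\langle k,X^{(n)}\rangle}\big).
\]
Then $\psi_n$ is the exponent of a compound Poisson process $(D_n,A_n)$, and $Y_n=Y_{\psi_n}$, $Z_n=Z_{\psi_n}$. We write $\phi_n=\psi_n(\cdot,0)$, and $\psi_n\to\psi$ means pointwise convergence on $[0,\infty)\times\R^d$ to an exponent. Such convergence is locally uniform in $k$. If $m_n\to\infty$, it says exactly that the sum of $\lfloor m_n\rfloor$ independent copies of $(J^{(n)},X^{(n)})$ converges in distribution in $[0,\infty]\times\R^d$ to $(D(1),A(1))$.

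Summing over the number of renewals gives the well-known formulas (cf.\ \cite{BMS,JKMS})
\begin{equation}\label{MWf}
\E e^{i\langle k,Y_n(\e/s)\rangle}=\frac{\phi_n(s)}{\psi_n(s,k)},\qquad
\E e^{i\langle k,Z_n(\e/s)\rangle}=1-\frac{\psi_n(0,k)}{\psi_n(s,k)},\qquad s>0.
\end{equation}
For a single law $(J,X)$ we put $m(c)=1/\E(1-e^{-J/c})$. This function increases continuously to $\infty$, and $m(ct)\le t\,m(c)$ for $t\ge1$. By Karamata's theorem, $m$ is regularly varying of index $\alpha\in[0,1)$ if and only if $\P(J>t)$ is regularly varying of index $-\alpha$. If $J$ lies in the domain of attraction of any stable law, then $m$ is regularly varying with an index in $(0,1]$.

\section{Convergence of associated L\'evy processes}

Let $D^L$ be obtained from $D$ by replacing each jump $u$ by $u\wedge L$.

\begin{lem}\label{compact}
If $\lim_{k\to0}\limsup_n|\psi_n(0,k)|=0$, then $\psi_n\to\psi$ along a subsequence. If $\psi_n\to\psi$, then $(D_n^L,A_n)\Rightarrow(D^L,A)$ for every $L>0$, and $m_n\P(J^{(n)}>t)\to\tail(t)$ at continuity points of $\tail$.
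\end{lem}

\begin{proof}
Let $h(u)=1-e^{-u}$, and obtain $\widetilde D_n$ from $D_n$ by applying $h$ to the jumps. Since $\E\widetilde D_n(1)=1$ and $(A_n(1))$ is tight, along a subsequence $(\widetilde D_n(1),A_n(1))\Rightarrow(\widetilde D(1),A(1))$ for a L\'evy process $(\widetilde D,A)$. The L\'evy measures converge weakly away from the origin, and $\widetilde D$ is a subordinator with jumps in $[0,1]$. Define $D$ by applying $h^{-1}$ to these jumps. Because $m_n\E h(J^{(n)})=1$, we obtain
\[
m_n\E\big[f(J^{(n)})e^{i\langle k,X^{(n)}\rangle}\big]\to\int f(u)e^{i\langle k,x\rangle}\,\Pi(du,dx)
\]
for every continuous $f$ on $[0,\infty]$ with $f(u)=o(u)$ at $0$. This gives the convergence of the tails. The choice $f(u)=e^{-sh(u)}-e^{-su}$ gives $\psi_n\to\psi$. The choice $f(u)=e^{-sh(u)}-e^{-s(u\wedge L)}$ gives $(D_n^L(1),A_n(1))\Rightarrow(D^L(1),A(1))$, which for L\'evy processes implies ${\rm J}_1$-convergence \cite[Corollary VII.3.6]{JS}. If $\psi_n\to\psi$ is assumed, this argument applies to every subsequence.
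\end{proof}

Call $t>0$ \emph{regular} for $\psi$ if $\phi$ is unbounded or if a.s.\ $t$ is not in the range of $D$. All but countably many times are regular.

\begin{lem}\label{cont}
Suppose that $\psi_n\to\psi$.
\begin{enumerate}
\item[(a)] If $\phi$ is unbounded, then $Y_n\Rightarrow Y_\psi$ and $Z_n\Rightarrow Z_\psi$.
\item[(b)] If $(D,A)$ is compound Poisson and $\Pi(\{0\}\times\R^d)=0$, then $Y_n\Rightarrow Y_\psi$.
\item[(c)] If $t$ is regular and $t_n\to t$, then $Y_\psi,Z_\psi$ are a.s.\ continuous at $t$, and $Y_n(t_n)\Rightarrow Y_\psi(t)$, $Z_n(t_n)\Rightarrow Z_\psi(t)$.
\end{enumerate}
In particular, \eqref{MWf} holds for $\psi,Y_\psi,Z_\psi$ as well.
\end{lem}

\begin{proof}
Replacing $D$ by $D^L$ does not change $E$ on $[0,L)$. By Lemma \ref{compact} and Skorokhod's representation theorem we may therefore assume that $D$ is finite and $(D_n,A_n)\to(D,A)$ a.s.

(a) By \cite[Proposition 2.3]{SH}, the maps sending $(D,A)$ to $A(E(\cdot)-)^+$ and to $A(E(\cdot))$, defined on paths with nondecreasing unbounded $D$, are ${\rm J}_1$-continuous wherever $D$ is strictly increasing.

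(b) Let $\tau^1<\tau^2<\cdots$ be the jump times of $(D,A)$, let $\tau_n^j\to\tau^j$ be the matching jump times of $(D_n,A_n)$, and put $\tau^0=\tau_n^0=0$. For $D_n(\tau_n^j)\le t<D_n(\tau_n^{j+1})$ the first passage of $D_n$ over $t$ occurs in $(\tau_n^j,\tau_n^{j+1}]$. Hence $Y_n(t)=A(\tau^j)+o(1)$ uniformly in such $t$. The endpoints $D_n(\tau_n^j)$ converge to the strictly increasing sequence $D(\tau^j)$, which proves the claim.

(c) If $\phi$ is unbounded, the potential measure of $D$ has no atoms. By the compensation formula there is then a.s.\ no jump time $r$ of $(D,A)$ with $D(r-)=t$ or $D(r)=t$. Thus either $A$ is continuous at $E(t)$, or $E$ is constant near $t$. Since $E$ is continuous, so are both processes at $t$, and (a) applies. If $\phi$ is bounded, then $r=E(t)$ satisfies $D(r-)<t<D(r)$, so $E$ is constant near $t$. For large $n$, the process $D_n$ passes $t_n$ at the jump time matching $r$, and the assertion follows.
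\end{proof}

\section{Scaling limits of coupled CTRWs}

We say that processes $V_n$ satisfy condition (M) if there are probability measures $\nu_t$ such that, for $t$ outside some Lebesgue null set,
\begin{equation}\tag{M}
V_n(t)\Rightarrow\nu_t\quad(n\to\infty),\qquad\qquad \nu_t\Rightarrow\delta_0\quad(t\downarrow0).
\end{equation}
This is necessary for ${\rm J}_1$-convergence to a process starting at the origin.

\begin{thm}\label{forward}
For any triangular array the following are equivalent.
\begin{enumerate}
\item[(i)] $(Z_n)$ satisfies {\rm(M)}, and $\nu_t\ne\delta_0$ on a set of positive measure.
\item[(ii)] $Z_n$ converges in $D([0,\infty),\R^d)$ to a process which starts at the origin and is not identically zero.
\item[(iii)] $\psi_n\to\psi$, where $\phi$ is unbounded and $A\not\equiv0$.
\end{enumerate}
In this case $m_n\to\infty$, $Z_n\Rightarrow Z_\psi$ and $Y_n\Rightarrow Y_\psi$.
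\end{thm}

\begin{proof}
Lemma \ref{cont}, \eqref{MWf} and $\phi_n\le m_n$ show that (iii) implies (ii) and the last assertion. Clearly (ii) implies (i). Assume (i). Then
\[
G_n(s,k):=\frac{\psi_n(0,k)}{\psi_n(s,k)}\to G(s,k):=1-\int_0^\infty se^{-st}\,\widehat\nu_t(k)\,dt .
\]
The function $G(1,\cdot)$ is continuous, vanishes at $0$ and is not identically zero. Moreover $G(s,k)\to0$ as $s\to\infty$. By \eqref{basic}, $|1-G_n(1,k)|\le1/|\psi_n(1,k)|$, whence
\[
|\psi_n(0,k)|\le|G_n(1,k)|\,/\,|1-G_n(1,k)|.
\]
So Lemma \ref{compact} applies to every subsequence. Any limit $\psi$ satisfies $\psi(0,k)=G(s,k)\psi(s,k)$, so $A\not\equiv0$. If $\phi$ were bounded, then \eqref{basic} and $s\to\infty$ would give $\psi(0,\cdot)=0$. Hence $\phi$ is unbounded.

It remains to recover $\psi$ from $G$. The common zero set of $\psi(0,\cdot)$ and the $G(s,\cdot)$ is a proper closed subgroup of $\R^d$, so its complement is dense. There $\psi(s,k)/\psi(1,k)=G(1,k)/G(s,k)$, and letting $k\to0$ determines $\phi$. Since $Y_\psi(0)=0$, formula \eqref{MWf} gives $\phi(s)/\psi(s,k)\to1$ as $s\to\infty$. Therefore $\psi(0,k)=\lim_{s\to\infty}\phi(s)G(s,k)$. Now $\psi(s,k)=\psi(0,k)/G(s,k)$ on a dense set, so the limit is unique.
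\end{proof}

\begin{thm}\label{backward}
For any triangular array, $Y_n$ converges in $D([0,\infty),\R^d)$ if and only if $(Y_n)$ satisfies {\rm(M)}. The limit is $Y_\psi$ for some exponent $\psi$. Unless $\P(Y_\psi(t)=0)\to1$ as $t\downarrow0$, the function $\phi$ is unbounded and $\psi_n(s,k)\to\psi(s,k)$ for all $s>0$ and $k\in\R^d$.
\end{thm}

\begin{proof}
Necessity of (M) is clear, as $Y_n(0)=0$. Assume (M). Then
\[
\frac{\phi_n(s)}{\psi_n(s,k)}\to F(s,k):=\int_0^\infty se^{-st}\,\widehat\nu_t(k)\,dt .
\]
Since $\phi_n(s)\le1\vee s$, for every $s>0$ we have
\begin{equation}\label{equi}
\lim_{k\to0}\limsup_n|\psi_n(s,k)-\phi_n(s)|=0 .
\end{equation}

Take any subsequence. By Helly's theorem we may assume that $m_n\P(J^{(n)}>t)\to H(t)$ at the continuity points of a monotone function $H$. Choose $L_n\to\infty$ so slowly that $m_n\P(J^{(n)}>L_n)\to H(\infty)$. Replace $X^{(n)}$ by $X^{(n)}\one_{\{J^{(n)}\le L_n\}}$ and call the new exponents $\psi_n'$. This does not change $Y_n$ on $[0,L_n]$, and $\psi_n'(s,k)-\psi_n(s,k)\to0$ for $s>0$. Furthermore
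\[
|\psi_n'(0,k)-\psi_n(s,k)+\phi_n(s)|\le2m_n\E\big|\one_{\{J^{(n)}\le L_n\}}-e^{-sJ^{(n)}}\big|.
\]
For each continuity point $L$ of $H$, the upper limit of the right side is at most $C_Ls+2(H(L)-H(\infty))$. Together with \eqref{equi}, this shows that Lemma \ref{compact} applies. Along a further subsequence $\psi_n'\to\psi$, and $\phi/\psi=F$ for $s>0$.

Suppose that $\phi$ is bounded. By (M), $F(s,k)\to1$ and hence $\psi(s,k)-\phi(s)\to0$ as $s\to\infty$. But this limit is the characteristic exponent of $A$ with the jumps at the jump times of $D$ removed. So $A$ moves only when $D$ jumps. Thus either (a) or (b) of Lemma \ref{cont} applies, and $Y_n\Rightarrow Y_\psi$ along the subsequence.

We show that $F$ determines the law of $Y_\psi$. By \eqref{basic}, $A$ is compound Poisson if and only if $1/F(1,\cdot)=\psi(1,\cdot)$ is bounded.

If this function is unbounded, choose $k_j$ with $F(1,k_j)\to0$. Then \eqref{basic} gives
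\[
\frac{F(s,k_j)}{F(1,k_j)}=\phi(s)\,\frac{\psi(1,k_j)}{\psi(s,k_j)}\to\phi(s).
\]
So $F$ determines $\phi$, and then $\psi=\phi/F$, for $s>0$. This determines the rate of the infinite jumps of $D$ and the law of $(D,A)$ before the first of them, hence the law of $Y_\psi$. It also gives $\psi_n\to\psi$ for $s>0$ along the whole sequence. The case (b) is excluded here, so $\phi$ is unbounded.

If $A$ is compound Poisson, let $\tau$ be its first jump time and $(J',X')=(D(\tau),A(\tau))$, with $J'=\infty$ if $A\equiv0$. In both cases (a) and (b) we have $J'>0$, and $Y_\psi$ is the backward-coupled CTRW with steps $(J',X')$. In particular $\P(Y_\psi(t)=0)\to1$ as $t\downarrow0$, and
\[
\frac1{F(s,k)}=\frac{1-\E e^{-sJ'+i\langle k,X'\rangle}}{1-\E e^{-sJ'}}.
\]
As $X'\ne0$ on $\{J'<\infty\}$, the average of the numerator over $k\in[-R,R]^d$ tends to $1$ as $R\to\infty$. So $F$ determines the denominator, then the numerator, and hence the law of $Y_\psi$.
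\end{proof}

\begin{rem}
The exceptions in Theorem \ref{backward} cannot be removed. The Poisson process is the limit of $Y_n$ both for $(J^{(n)},X^{(n)})=(\e,1)$ and for $J^{(n)}=1/n$ with $X^{(n)}$ Bernoulli$(1/n)$. If these rows alternate, $\psi_n$ does not converge. The value $s=0$ must be omitted because the backward-coupled walk does not see jumps whose waiting times tend to infinity. Every exponent is the limit of some array: take $J^{(n)}=(D(1/n)\wedge n^2)+n^{-2}$ and $X^{(n)}=A(1/n)$.

The centered walks in \cite{BK} are those of an array $(J/b_n,\,B_nX-v_n)$ with matrices $B_n$ and vectors $v_n$. Both theorems apply to them. They show that the joint convergence assumed in \cite[(2.1)]{BK} is necessary, up to the choice of the number of summands, which the walk does not record.
\end{rem}

We return to a single law $(J,X)$.

\begin{thm}\label{operator}
Let $B(t)$, $t>0$, be invertible matrices such that $B(ct)B(c)^{-1}\to t^{-H}$ as $c\to\infty$ for all $t>0$, where the eigenvalues of $H$ have positive real parts. The following are equivalent.
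\begin{enumerate}
\item[(i)] $B(t)Y(t)$ has a limit law other than $\delta_0$ as $t\to\infty$.
\item[(ii)] $B(t)Z(t)$ has a limit law other than $\delta_0$ as $t\to\infty$.
\item[(iii)] $m$ is regularly varying of some index $\alpha\in(0,1]$, and
\[
\big(c^{-1}T_{\lfloor m(c)\rfloor},\,B(c)S_{\lfloor m(c)\rfloor}\big)\Rightarrow(D(1),A(1)),\qquad A\not\equiv0 .
\]
\end{enumerate}
In this case $\psi(rs,r^{H^*}k)=r^\alpha\psi(s,k)$ for $r>0$, and
\[
B(c)Y(c\,\cdot)\Rightarrow A(E(\cdot)-)^+,\qquad B(c)Z(c\,\cdot)\Rightarrow A(E(\cdot))\qquad\text{in }D([0,\infty),\R^d).
\]
\end{thm}

\begin{proof}
Let $\psi_c$ be the exponent of the row $(J/c,B(c)X)$, so that $\phi_c(s)=m(c)/m(c/s)$. Let $V$ be $Y$ or $Z$. If $B(t)V(t)\Rightarrow W$, then $B(c)V(ct)\Rightarrow t^HW$ for all $t>0$, and (M) holds along every sequence $c\to\infty$. Also $\P(t^HW=0)=\P(W=0)<1$. By Theorem \ref{forward} or \ref{backward}, $\psi_c(s,k)\to\psi(s,k)$ for $s>0$, with $\phi$ unbounded and $A\not\equiv0$. Hence $m$ is regularly varying and $\phi(s)=s^\alpha$ with $\alpha\in(0,1]$. As $\phi(0+)=0$, the convergence extends to $s=0$ by \eqref{basic}. This is (iii).

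Conversely, (iii) gives $\psi_c\to\psi$ with $\phi(s)=s^\alpha$, and Lemma \ref{cont} gives the functional and the marginal limits. The limits satisfy $V_\psi(t)\eqd t^HV_\psi(1)$. If $V_\psi(1)=0$ a.s., then \eqref{MWf} yields $\psi(0,\cdot)=0$, which is excluded. Finally, the scaling relation follows by letting $c\to\infty$ in
\[
\psi_{c/r}(s,k)=\frac{m(c/r)}{m(c)}\,\psi_c\big(rs,(B(c/r)B(c)^{-1})^*k\big).\qedhere
\]
\end{proof}

\section{Convergence under arbitrary norming}

Call a law \emph{full} if it is not concentrated on a proper linear subspace. For $d=1$ this includes the nonzero constants, which we count as strictly $1$-stable.

\begin{thm}\label{scalar}
Let $V$ be $Y$ or $Z$, let $a:(0,\infty)\to(0,\infty)$ be any function, and suppose that $V(t)/a(t)\Rightarrow W$ as $t\to\infty$.
\begin{enumerate}
\item[(a)] If $W$ is full, then there are constants $a_n$ such that $S_n/a_n$ converges to a full strictly stable law.
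\item[(b)] If $\P(W\ne0)>0$ and $m$ is regularly varying of index $\alpha\in(0,1]$, then $a(ct)/a(c)\to t^H$ for some $H>0$. Hence all conclusions of Theorem \ref{operator} hold with $B(t)=a(t)^{-1}I$.
\end{enumerate}
\end{thm}

Until the last paragraph of the proof we assume that $d=1$ and $V(t)/a(t)\Rightarrow W$ with $\P(W\ne0)>0$. Put
\[
\xi(k)=1-\E e^{ikX},\qquad \xi^*(x)=\sup_{|k|\le x}|\xi(k)|.
\]
The function $\xi^*$ is continuous, and positive for $x>0$. We first prove a stochastic compactness property of the jumps.

\begin{lem}\label{feller}
As $x\downarrow0$, the functions $\xi(x\,\cdot)/\xi^*(x)$ are relatively compact for locally uniform convergence. Their limit points are characteristic exponents which vanish only at $0$. Moreover $|\xi(x)|\asymp\xi^*(x)$ as $x\downarrow0$, and there are $C,\kappa,x_0>0$ such that
\begin{equation}\label{potter}
C^{-1}\lambda^\kappa\le|\xi(\lambda x)|/|\xi(x)|\le C\lambda^2\qquad(\lambda\ge1,\ 0<\lambda x\le x_0).
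\end{equation}
The limit points satisfy \eqref{potter} for all $x>0$ and $\lambda\ge1$.
\end{lem}

\begin{proof}
We claim that for some $R$ we have $\xi^*(Rx)\ge2\xi^*(x)$ for all small $x$. Otherwise there are $R_n\to\infty$ and $x_n$ with $r_n:=1/(R_nx_n)\to\infty$ and $\xi^*(1/r_n)<2\varepsilon_n$, where $\varepsilon_n:=\xi^*(x_n)\to0$. Integrating $\operatorname{Re}\xi$ over $[0,1/r_n]$, and then using $\operatorname{Im}\xi(1/r_n)$, we get
\begin{equation}\label{trunc}
\E\big[1\wedge(X/r_n)^2\big]+\big|\E[X/r_n;|X|\le r_n]\big|\le C\varepsilon_n .
\end{equation}
For $\delta>0$, Taylor's formula now gives
\[
\varepsilon_n=\xi^*(x_n)\le C\varepsilon_n(R_n^{-1}+\delta)+2\P(|X|>\delta/x_n).
\]
So $\P(|X|>\delta/x_n)\ge\varepsilon_n/4$ for a fixed small $\delta$ and large $n$. Split $(r_n,\delta/x_n]$ into intervals of equal logarithmic length, with their number and their logarithmic length tending to infinity. By \eqref{trunc}, one of them, say $(h_n/\Lambda_n,h_n\Lambda_n]$ with $\Lambda_n\to\infty$, contains $|X|$ with probability $o(\varepsilon_n)$.

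Call a jump big if its modulus exceeds $h_n$. This has probability $p_n\asymp\varepsilon_n$. Let $j_1<j_2$ be the indices of the first two big jumps, so that $\varepsilon_nj_2$ is tight. Up to index $j_2$, the partial sums of the jumps of modulus at most $r_n$ are uniformly $O_\P(r_n)$, by \eqref{trunc} and Kolmogorov's inequality. The number of other jumps up to $j_2$ is tight, and with probability tending to one none has modulus in $(h_n/\Lambda_n,h_n\Lambda_n]$. Let $\sigma_i$ be the time at which $V$ performs jump $j_i$, that is, $T_{j_i}$ for $Y$ and $T_{j_i-1}$ for $Z$. With probability tending to one,
\[
|V|\le h_n\ \text{ on }[0,\sigma_1),\qquad |V|>h_n\Lambda_n/2\ \text{ on }[\sigma_1,\sigma_2).
\]
Since $J>0$,
\[
\P(T_{j_1-1}=t)=p_n\sum_{j\ge0}\P(T_j=t,\ j_1>j)\le p_n .
\]
As $J_{j_1}$ is independent of $T_{j_1-1}$, all atoms of $\sigma_1$ have mass at most $p_n$. Also $\sigma_1\to\infty$ in probability. Fix $0<q<\P(W\ne0)$ and choose $t_n\to\infty$ with $\P(\sigma_1\le t_n)\to q$. By regeneration after jump $j_1$ we have $\P(\sigma_2\le t_n)\le\P(\sigma_1\le t_n)^2$. Consequently
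\[
\limsup_n\P(|V(t_n)|>h_n)\le q,\qquad \liminf_n\P(|V(t_n)|>h_n\Lambda_n/2)\ge q-q^2>0 .
\]
The first inequality forces $\liminf h_n/a(t_n)>0$. The second then contradicts the tightness of $V(t_n)/a(t_n)$. This proves the claim.

The claim and the subadditivity of $|\xi|^{1/2}$ give \eqref{potter} for $\xi^*$. Hence the compound Poisson laws with exponents $\xi(x\,\cdot)/\xi^*(x)$ are tight, and the limiting exponents are unbounded. A zero $k\ne0$ of a characteristic exponent is a period, so the limits have no such zero. This gives $|\xi|\asymp\xi^*$ and the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar} for $V=Z$ and $d=1$]
Let $U(t)=\sum_{j\ge0}\P(T_j\le t)$. Then $U(t+1)/U(t)\to1$ and $\E(N(t)+1)^2\le2U(t)^2$. For large $t$ choose $x_t$ with $U(t)\xi^*(x_t)=1$, and define probability measures
\[
\rho_t=\frac1{U(t)}\sum_{j\ge0}\P(T_j\le t,\ x_tS_j\in\cdot\,).
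\]
They are tight as $t\to\infty$. Indeed, the terms with $j>MU(t)$ have total mass at most $2/M$, and for the others $|1-\E e^{ikx_tS_j}|\le CM|k|^\kappa$ when $|k|\le1$. Telescoping gives
\[
1-\E e^{ikx_tZ(t)}=U(t)\,\xi(kx_t)\,\widehat\rho_t(k).
\]
By Lemma \ref{feller}, $x_tZ(t)$ is tight and no subsequence tends to $0$. Thus $x_ta(t)\asymp1$, and the functions $\chi_t=U(t)\xi(\cdot/a(t))$ are relatively compact. Their limit points $\chi$ satisfy $|\chi(1)|\asymp1$ and $1-\widehat W=\chi\widehat\rho$, with $\rho$ in a fixed tight family. Therefore
\begin{equation}\label{unif}
(1-\widehat W(k))/\chi(k)\to1\quad(k\to0),\qquad\text{uniformly in }\chi .
\end{equation}

Let $\chi=\lim\chi_{t_n}$ and $l\in\mathbb N$. Choose $t_n'$ with $U(t_n)/U(t_n')\to l$. By \eqref{potter}, along a subsequence $a(t_n)/a(t_n')\to g_l\in(0,\infty)$ and $\chi_{t_n'}\to\chi'$. Then $\chi(k)=l\chi'(k/g_l)$. In particular $|\chi(g_l)|\asymp l$, so $g_l\to\infty$, and \eqref{unif} gives
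\[
\chi(k)=\lim_{l\to\infty}l\,\big(1-\widehat W(k/g_l)\big).
\]
So $\chi$ is the exponent of a limit of normed, uncentered sums of copies of $W$. It is therefore strictly stable: $\chi(rk)=r^\beta\chi(k)$ for $r>0$. By \eqref{unif} there is only one such limit point, say $\Theta$. We have shown that
\begin{equation}\label{Zlim}
U(t)\,\xi(k/a(t))\to\Theta(k).
\end{equation}
Choosing times $t_n$ with $U(t_n)\sim n$ gives (a). If $m$ is regularly varying of index $\alpha$, then so is $U$, since $m(c)=\int e^{-t/c}\,dU(t)$. Then \eqref{Zlim} and convergence of types give (b) with $H=\alpha/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar} for $V=Y$ and $d=1$]
Call a sequence $(c_n,b_n)$ with $c_n,b_n\to\infty$ \emph{admissible} if the array $(J/c_n,X/b_n)$ satisfies $\psi_n\to\psi$ with $\psi(0,\cdot)\not\equiv0$. By Lemmas \ref{compact} and \ref{feller}, if $m(c_n)\xi^*(1/b_n)$ is a positive constant, then some subsequence is admissible. For every admissible limit, $\psi(0,\cdot)$ satisfies \eqref{potter}.

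By Lemma \ref{cont}(c) and convergence of types, for regular $t$ and $t_n\to t$ we have
\begin{equation}\label{g}
a(c_nt_n)/b_n\to g(t)\in[0,\infty),\qquad Y_\psi(t)\eqd g(t)W .
\end{equation}
In particular $g$ is continuous on the regular times. Since $1/\psi(1,k)\to0$ as $k\to\infty$, the variable $Y_\psi(\e)$ has no atoms, and so $g>0$ a.e. Call $t$ \emph{good} if it is regular, $g(t)>0$, and $\tail$ is continuous at $t$. Almost every $t$ is good.

If $\tail\equiv0$, then $D(r)=r$ and $A(t)\eqd g(t)W$ for all $t$. So $W$ is strictly stable, with exponent $\Theta$ and index $\beta$ say, and $g(t)=g(1)t^{1/\beta}$. If $m(c)\P(J>c)\to0$, this applies to every admissible limit. Then
\begin{equation}\label{Ylim}
m(c)\,\xi(k/a(c))\to\Theta(k),\qquad a(ct)/a(c)\to t^{1/\beta},
\end{equation}
which proves (a) and (b). This case contains $\alpha=1$. From now on we assume that $\limsup m(c)\P(J>c)>0$.

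\smallskip
\emph{Step 1: a reference limit.} There is an admissible limit $\psi^\circ$ with a good time $t^\circ$ such that $\tail^\circ(t^\circ)>0$. After rescaling $b_n$ we may assume $g^\circ(t^\circ)=1$. Put $\Theta=\psi^\circ(0,\cdot)/\tail^\circ(t^\circ)$. By \eqref{potter} there are $K_j\to\infty$ such that $\Theta(K_j\,\cdot)/|\Theta(K_j)|\to\theta$ locally uniformly, where $\theta$ again satisfies \eqref{potter}.

For a smooth probability density $\eta^\circ$ supported near $t^\circ$ let
\[
w(k)=\int\eta^\circ(v)\,\widehat W(g^\circ(v)k)\,dv .
\]
Lemma \ref{smooth} in the Appendix, together with \eqref{basic} and \eqref{g}, gives
\begin{equation}\label{w}
|\Theta(K_j)|\,w(K_jy)\to\frac{p^\circ}{\theta(y)},\qquad p^\circ=\frac{\int\eta^\circ(v)\tail^\circ(v)\,dv}{\tail^\circ(t^\circ)},
\end{equation}
locally uniformly in $y>0$. Note that $p^\circ\to1$ as the support shrinks to $t^\circ$.

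If $W$ were strictly stable, possibly a nonzero constant, then $\int f(y)w(Ky)\,dy=O(K^{-3})$ for all $f\in C_c^\infty(0,\infty)$. As $|\Theta(K)|=O(K^2)$, this contradicts \eqref{w}. Hence no admissible limit has $\tail\equiv0$.

\smallskip
\emph{Step 2: comparison with the reference limit.} Let $(c_n,b_n)$ be admissible. Let $k_n\to\infty$ take values in $\{K_j\}$ and grow so slowly that $k_n/b_n\to0$ and
\begin{equation}\label{slow}
\sup_{t\ge\sqrt{c_n}}\ \sup_{|k|\le k_n^2}\big|\E e^{ikY(t)/a(t)}-\widehat W(k)\big|=o(k_n^{-2}).
\end{equation}
We claim that for every good $t$ and every $y>0$
\begin{equation}\label{key}
\frac{m(c_n)\,\xi(k_ny/b_n)}{|\Theta(k_n)|}\to\tail(t)\,\theta(g(t)y).
\end{equation}
Put $M_n=m(c_n)\xi^*(k_n/b_n)$, which tends to infinity by Lemma \ref{feller}. Passing to a subsequence, we may assume that $\xi(k_n\cdot/b_n)/\xi^*(k_n/b_n)\to\chi$ and $M_n/|\Theta(k_n)|\to\mu\in[0,\infty]$. For a smooth probability density $\eta$ supported near $t$ we evaluate
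\[
I_n=\iint\eta(u)\eta^\circ(v)\,\E\exp\big(ik_ny\,g^\circ(v)\,Y(c_nu)/b_n\big)\,du\,dv
\]
in two ways.

First integrate in $u$. Since $\psi_n(1,k_nz)=M_n(\chi(z)+o(1))$ locally uniformly in $z$, Lemma \ref{smooth} gives
\[
M_nI_n\to\int\eta(u)\tail(u)\,du\int\frac{\eta^\circ(v)}{\chi(yg^\circ(v))}\,dv .
\]
This is arbitrarily close to $\tail(t)/\chi(y)$ if both supports are small.

Next integrate in $v$. By \eqref{slow} the inner integral is $w(k_ny\,a(c_nu)/b_n)+o(k_n^{-2})$, uniformly in $u$. By \eqref{g}, \eqref{w} and $|\Theta(k_n)|=O(k_n^2)$, all limit points of $|\Theta(k_n)|I_n$ are arbitrarily close to $1/\theta(g(t)y)\ne0$ if both supports are small.

Taking quotients shows that $\mu<\infty$ and $\mu\chi(y)=\tail(t)\theta(g(t)y)$. This proves \eqref{key}. The left side of \eqref{key} does not involve $t$, and $\tail\not\equiv0$. Hence $\tail>0$ everywhere, for every admissible limit.

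\smallskip
\emph{Step 3: $\theta$ is homogeneous.} Let $\Gamma$ be the closed multiplicative group of all $r>0$ for which $\theta(r\,\cdot)$ is a positive multiple of $\theta$. By \eqref{potter} the multiple is $r^\beta$ for some $\beta>0$. For any admissible limit and good $t,t'$, relation \eqref{key} gives
\begin{equation}\label{gPi}
g(t')/g(t)\in\Gamma,\qquad \tail(t)g(t)^\beta=\tail(t')g(t')^\beta .
\end{equation}
Suppose that $\Gamma\ne(0,\infty)$, so that $\Gamma$ is discrete. Then $\tail$ is a step function whose jump points are locally finite in $(0,\infty)$. By right continuity, $Y_\psi(t)\eqd C\,\tail(t)^{-1/\beta}W$ for all $t>0$. We show that $\tail$ has no jump point.

If $t$ is one, then
\[
\P(Y_\psi(t)\ne Y_\psi(t-))\ge\delta:=\sup_x\big(\P(|W|\le x)-\P(r_0|W|\le x)\big)>0,
\]
where $r_0$ is the least element of $\Gamma$ above $1$. So $t$ is not regular, $D$ is compound Poisson, and $t$ is in the range of $D$ with probability at least $\delta$. Since all admissible limits have $\tail>0$, we have $\liminf m(c)\P(J>c)>0$. With $m(ct)\le t\,m(c)$ this gives $\liminf_{t\to\infty}t\,\tail(t)>0$. So the jumps of $D$ have infinite mean. By the renewal theorem, the probability that $t$ is in the range of $D$ tends to $0$ as $t\to\infty$. As $\tail$ is also bounded, it has only finitely many jump points $t_1<\dots<t_l$.

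With $t_0=0$ we therefore have, for $s>0$,
\[
\psi(s,k)=\sum_{j=0}^le^{-st_j}f_j(k),\qquad \frac{\phi(s)}{\psi(s,k)}=\sum_{j=0}^le^{-st_j}w_j(k).
\]
Here $f_l$ is continuous with $f_l(0)\ne0$, and $w_l(k)=\widehat W(g_+k)-\widehat W(g_-k)$ for some $0<g_-<g_+$. The product of the two sums is $\phi(s)$, which contains no term $e^{-2st_l}$. Hence $f_lw_l=0$, and $\widehat W(g_+k)=\widehat W(g_-k)$ near $0$. Iteration gives $\widehat W=1$ near $0$, a contradiction.

Thus $\tail$ is a positive constant for every admissible limit. So $\P(J>t)$ is slowly varying, $m(c)\P(J>c)\to1$ by Karamata's theorem, and always $\tail\equiv1$. Given $\lambda>0$, take admissible sequences $(c_n,b_n)$ and $(c_n',b_n)$ with $m(c_n')=\lambda m(c_n)$, and use the same $k_n$ for both. Then \eqref{key} gives $\theta(g'(t)\,\cdot)=\lambda\theta(g(t)\,\cdot)$. Hence $\lambda^{1/\beta}\in\Gamma$ for every $\lambda>0$, contradicting discreteness. We conclude that $\theta(ry)=r^\beta\theta(y)$ for all $r>0$.

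\smallskip
\emph{Step 4: conclusion.} Let $x_n\downarrow0$ and $\xi(x_n\cdot)/\xi^*(x_n)\to\chi$. For $k_n\ge1$ put $b_n=k_n/x_n$, and define $c_n$ by $m(c_n)\xi^*(1/b_n)=1$. Since $m(c_n)\ge1/\xi^*(x_n)$ whatever $k_n$ is, we can choose $k_n\to\infty$ in $\{K_j\}$ satisfying \eqref{slow}. Along an admissible subsequence, \eqref{key} shows that $\chi$ is a positive multiple of $\theta$. The multiple is fixed by $\sup_{|k|\le1}|\chi(k)|=1$. So $\xi(x\,\cdot)/\xi^*(x)$ converges to a strictly $\beta$-stable exponent, which proves (a).

If $m$ is regularly varying of index $\alpha\in(0,1)$, then every admissible limit has $\phi(s)=s^\alpha$ and $\tail(t)=Ct^{-\alpha}$, and all times are regular. By \eqref{gPi} and continuity, $g(t)=g(1)t^{\alpha/\beta}$ with $g(1)>0$. Now \eqref{g} gives (b).

For later use, note that $\Theta$ and every $\psi(0,\cdot)$ are now known to be positive multiples of $\theta$. For sufficiently slow $k_n$ the left side of \eqref{key} therefore tends to $\psi(0,y)/|\Theta(1)|$. So $\psi(0,y)=\tail(t)\Theta(g(t)y)$, that is,
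\begin{equation}\label{Ylim2}
\xi(y/a(c_nt))/\P(J>c_nt)\to\Theta(y)
\end{equation}
locally uniformly in $y$, for every admissible sequence and every good $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar} for $d>1$]
For (b), apply the one-dimensional result to a projection with $\P(\langle v,W\rangle\ne0)>0$. For (a), apply it to every projection $\langle v,X\rangle$, $v\ne0$, and write $\xi_v,\Theta_v,\beta_v$ for the resulting objects. By the Cram\'er--Wold device it suffices to show that one norming sequence serves for all $v$. This is immediate from \eqref{Zlim} and \eqref{Ylim} in the cases where these hold.

In the remaining case fix $v,v'$ and $x_n\downarrow0$. Along a subsequence, choose $c_n,b_n'$ such that $(c_n,1/x_n)$ is admissible for $v$ and $(c_n,b_n')$ is admissible for $v'$. Take $t$ good for both. Then $x_na(c_nt)\to g(t)>0$, and \eqref{Ylim2} gives
\[
\xi_{v'}(x_n)/\xi_v(x_n)\to\Theta_{v'}(g(t))/\Theta_v(g(t)).
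\]
So $|\xi_{v'}|\asymp|\xi_v|$ at $0$. Both functions are regularly varying, whence $\beta_v=\beta_{v'}$. The limit above is therefore $\Theta_{v'}(1)/\Theta_v(1)$, independently of $(x_n)$. This completes the proof.
\end{proof}

\section{Waiting times outside all domains of attraction}

For $X=1$, strictly semistable waiting times lead only to subsequential limit laws; see \cite{KT}. We show that a suitable coupling can absorb the log-periodic oscillation completely into the norming. Hence the hypotheses on $B$ in Theorem \ref{operator} and on $m$ in Theorem \ref{scalar}(b) cannot be dropped.

\begin{thm}\label{example}
Let $g(t)=t^\varepsilon\exp(\frac\varepsilon{10}\sin\log t)$ with $\varepsilon>0$ sufficiently small. There is a law of $(J,X)$ on $(0,\infty)\times\R$ such that
\[
Y(t)/g(t)\Rightarrow W,\qquad \widehat W(k)=(1+|k|)^{-1/2},
\]
and there is another one such that
\[
Z(t)/g(t)\Rightarrow W,\qquad \widehat W(k)=1-\big(|k|/(1+|k|)\big)^{1/2}.
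\]
In both cases $J$ is not in the domain of attraction of any stable law.
\end{thm}

\begin{proof}
Let $\ell(\zeta)=\zeta+\frac1{10}\sin\zeta$. For $s=e^\zeta$ with $|\operatorname{Im}\zeta|\le\pi$ define the random variable $z=\exp(\varepsilon\ell(\zeta-\log\e))$. For $s>0$ it equals $1/g(\e/s)$. Let $\omega=1/2$ for the backward walk and $\omega=0$ for the forward walk, and set
\[
\Psi(s,\lambda)=\frac{\E z^\omega}{\E[z^\omega(z+\lambda)^{-1/2}]},\qquad\lambda\ge0 .
\]
The main task is to show that $\Psi(s,|k|)$ is a multiple of an exponent.

Put $z_0=|s|^\varepsilon$, $p=z_0/(z_0+\lambda)$ and $L=\ell(\zeta-\log\e)-\operatorname{Re}\zeta$, so that $z=z_0e^{\varepsilon L}$. We have $|L|\le|\log\e|+5$ and $|\operatorname{Im}L|\le5$. If $\operatorname{Im}\zeta=\pi$, then $\operatorname{Im}L\ge\pi-\frac1{10}\sinh\pi>1$. Now $\Psi=(z_0+\lambda)^{1/2}Q$, where
\[
Q(p,\varepsilon)=\frac{\E e^{\omega\varepsilon L}}{\E[e^{\omega\varepsilon L}(1-p+pe^{\varepsilon L})^{-1/2}]} .
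\]
For $p\in[0,1]$ and small $\varepsilon\ge0$ we have $\operatorname{Re}(1-p+pe^{\varepsilon L})\ge\frac12e^{-\varepsilon|L|}$. So the derivatives in $(p,\varepsilon)$ of the integrands, up to order five, are bounded by $C(1+|L|)^5e^{C\varepsilon|L|}$. This is integrable uniformly in $s$ for small $\varepsilon$, and the denominator is $1+O(\varepsilon)$. Hence $Q$ has uniformly bounded derivatives up to order five. Also $\Psi(\cdot,\lambda)$ is analytic off $(-\infty,0]$, with continuous boundary values on either side of $(-\infty,0)$.

Since $Q(0,\varepsilon)=Q(p,0)=1$ and $\partial_\varepsilon Q(p,0)=\frac12p\,\E L$, Taylor's formula gives
\begin{equation}\label{expand}
\Psi(s,\lambda)=(z_0+\lambda)^{1/2}+\varepsilon z_0^{1/2}p^{1/2}\big(\tfrac12\E L+\varepsilon R(p)\big),
\end{equation}
where $R,R',R''$ are bounded uniformly in $p$, $s$ and $\varepsilon$. In particular
\begin{equation}\label{bounds}
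|\Psi(s,\lambda)-\lambda^{1/2}|\le C|s|^{\varepsilon/2},\qquad |\Psi(s,\lambda)-\Psi(s,0)|\le C\lambda|s|^{-\varepsilon/2}.
\end{equation}
For $y>0$ let $f_y(\lambda)=\operatorname{Im}\Psi(ye^{i\pi},\lambda)$. As $\partial_\lambda=-z_0^{-1}p^2\partial_p$, formula \eqref{expand} gives
\[
f_y''(\lambda)=\varepsilon z_0^{-3/2}p^{5/2}\big(\tfrac38\operatorname{Im}\E L+O(\varepsilon)\big).
\]
This is positive for all $y$ and $\lambda$ if $\varepsilon$ is small. So $f_y$ is continuous and convex, and it vanishes at infinity. By P\'olya's criterion \cite[Chapter XV]{Fe},
\[
f_y(|k|)/(\pi y)=\int\cos kx\,\sigma_y(dx)
\]
for a finite symmetric measure $\sigma_y$.

Apply Cauchy's formula on the slit plane to $(\Psi(s,\lambda)-\lambda^{1/2})/s$. The small and the large circle are negligible by \eqref{bounds}. For $s>0$ we obtain
\[
\Psi(s,|k|)=|k|^{1/2}+\int_0^\infty\frac s{s+y}\,\frac{f_y(|k|)}{\pi y}\,dy=|k|^{1/2}+\int(1-e^{-su})\cos kx\ \Pi_0(du,dx),
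\]
where $\Pi_0(du,dx)=\int_0^\infty ye^{-yu}\,du\,\sigma_y(dx)\,dy$. Subtract the same identity for $k=0$ and let $s\to\infty$. Monotone convergence and \eqref{bounds} give $\int(1-\cos kx)\,\Pi_0(du,dx)=|k|^{1/2}$. Therefore
\[
\Psi(s,|k|)=\int(1-e^{-su}\cos kx)\,\Pi_0(du,dx).
\]
Thus $\psi(s,k)=\Psi(s,|k|)/\Psi(1,0)$ is an exponent, with $\phi$ unbounded, $\phi(0+)=0$ and $\psi(0,k)=|k|^{1/2}/\Psi(1,0)$.

Let $(J,X)=(D(1),A(1))$ and $r=e^{2\pi}$. From $\ell(\zeta+2\pi)=\ell(\zeta)+2\pi$ we get $\psi(rs,r^\varepsilon k)=r^{\varepsilon/2}\psi(s,k)$. Hence the array $(r^{-n}J,r^{-n\varepsilon}X)$ satisfies $\psi_n\to\psi$. In the two cases, respectively,
\begin{align*}
\frac{\phi(s)}{\psi(s,k)}&=\E\big(1+|k|g(\e/s)\big)^{-1/2},\\
1-\frac{\psi(0,k)}{\psi(s,k)}&=1-\E\Big(\frac{|k|g(\e/s)}{1+|k|g(\e/s)}\Big)^{1/2}.
\end{align*}
Let $V$ be the walk in question. By \eqref{MWf} and uniqueness of Laplace transforms, $V_\psi(t)\eqd g(t)W$ for all $t>0$, with $W$ as stated. If $t_n\to t\in[1,r]$, then Lemma \ref{cont}(c) and $g(r^nt_n)=r^{n\varepsilon}g(t_n)$ give $V(r^nt_n)/g(r^nt_n)\Rightarrow W$. By compactness of $[1,r]$, we conclude that $V(t)/g(t)\Rightarrow W$ as $t\to\infty$.

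If $J$ were in a stable domain of attraction, then $g(ct)/g(c)$ would converge as $c\to\infty$ by Theorem \ref{scalar}(b). For $t=e^\pi$ it does not.
\end{proof}

\appendix
\section{A smoothing inequality}

The following estimate describes the high frequencies of the backward-coupled walk after averaging in time. It is uniform over all laws of $(J,X)$.

\begin{lem}\label{smooth}
For every $\eta\in C_c^\infty(0,\infty)$ there is a constant $C_\eta$ such that, for every row of every array and every $k$,
\[
\bigg|\int\eta(t)\,\E e^{i\langle k,Y_n(t)\rangle}dt-\frac1{\psi_n(1,k)}\int\eta(t)\,m_n\P(J^{(n)}>t)\,dt\bigg|\le\frac{C_\eta}{|\psi_n(1,k)|^2}.
\]
If $\psi_n\to\psi$, the same holds with $Y_\psi$, $\psi$ and $\tail(t)$ in place of $Y_n$, $\psi_n$ and $m_n\P(J^{(n)}>t)$.
\end{lem}

\begin{proof}
Let $s=1+iy$. By \eqref{MWf} and analytic continuation, the Laplace transforms at $s$ of $\E e^{i\langle k,Y_n(t)\rangle}$ and of $m_n\P(J^{(n)}>t)$ are $\phi_n(s)/(s\psi_n(s,k))$ and $\phi_n(s)/s$. The latter has modulus at most $\phi_n(1)=1$.

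We have $|\psi_n(s,k)|\ge1$. Since $ue^{-u}\le1-e^{-u}$, we also have $|\psi_n(s,k)-\psi_n(1,k)|\le|y|$. Hence $|\psi_n(1,k)|\le(1+|y|)|\psi_n(s,k)|$, and
\[
\bigg|\frac1{\psi_n(s,k)}-\frac1{\psi_n(1,k)}\bigg|\le\frac{|y|(1+|y|)}{|\psi_n(1,k)|^2}.
\]
Write $\eta(t)=\int e^{-(1+iy)t}h(y)\,dy$ with a Schwartz function $h$, and integrate this bound against $|h|$. The last assertion follows from Lemmas \ref{compact} and \ref{cont} by dominated convergence.
\end{proof}

\end{document}
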